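\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\bd}{\partial\Delta_{d+1}}

\title{A short proof of collapsibility\\ in random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be the random complex on $n$ vertices with a complete
$(d-1)$-skeleton in which $d$-simplices appear independently with
probability $\frac{c}{n}$. Aronshtam, Linial, {\L}uczak and Meshulam proved
that if $c$ is below an explicit constant $\gamma_d$, now known to be
optimal, then asymptotically almost surely $Y$ is $d$-collapsible or contains
the boundary of a $(d+1)$-simplex. We give a short proof of this theorem. It
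consists of two union bounds and a greedy construction, and it needs neither
an enumeration of minimal cores nor a coupling with a Poisson tree. We also
derive their bound for the nonvanishing of $H_d(Y;\FF)$ from a single
dimension count.
\end{abstract}

\section{Introduction}

A graph is a forest iff its first homology vanishes, and also iff all its
edges can be removed by repeatedly deleting leaves. For the random graph
$G(n,\frac{c}{n})$ the probability of this event stays away from $0$ when
$c<1$ and tends to $0$ when $c>1$. In higher dimensions the two descriptions
of a forest are no longer equivalent, and each has its own threshold. This
paper is mainly about the second one, collapsibility.

Fix $d\geq 2$. The random complex $Y\in Y_d(n,p)$ of \cite{LM,MW} has vertex
set $[n]$, contains all faces of dimension less than $d$, and contains each
$d$-simplex independently with probability $p$. Throughout, $p=\frac{c}{n}$
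with $c>0$ fixed, logarithms are natural, and a.a.s.\ means with probability
tending to $1$ as $n\to\infty$.

Kozlov \cite{Kozlov} showed that the top homology of $Y$ appears when $p$ has
order $\frac1n$. Aronshtam, Linial, {\L}uczak and Meshulam \cite{ALLM} bounded
the constant as follows. Put
$$g_d(x)=(d+1)(x+1)e^{-x}+x(1-e^{-x})^{d+1}$$
and let $c_d$ be the largest root of $g_d(x)=d+1$.

\begin{theorem}[\cite{ALLM}]\label{t:hom}
If $c>c_d$ and $\FF$ is a fixed field, then $Y\in Y_d(n,\frac{c}{n})$ a.a.s.\
satisfies $H_d(Y;\FF)\neq 0$.
\end{theorem}

\noindent
The constant was later lowered by Aronshtam and Linial \cite{AL15}, and Linial
and Peled \cite{LP} proved that the lowered value is sharp over the reals.

Call a $(d-1)$-face \emph{free} if exactly one $d$-simplex contains it. In one
round of collapsing we delete every free face and every $d$-simplex that has a
free face. Write $R_i(Y)$ for what is left after $i$ rounds and $R_\infty(Y)$
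for the final complex. If $R_\infty(Y)$ has no $d$-simplices, then $Y$ is
\emph{$d$-collapsible}. Cohen, Costa, Farber and Kappeler \cite{CCFK} proved
that this holds a.a.s.\ for $d=2$ and $p=o(\frac1n)$. At $p=\frac{c}{n}$ there
is a local obstruction, namely the boundary $\bd$ of a $(d+1)$-simplex. Let
$\cf_{n,d}$ be the event that $Y$ has no copy of $\bd$, and let
\begin{equation}\label{e:gamma}
\gamma_d=\inf\{\gamma\geq 0:\ \exp(-\gamma(1-x)^d)=x\ \text{ for some } x<1\}.
\end{equation}
For instance, $\gamma_2\simeq 2.455$. The main theorem of \cite{ALLM} is the
following.

\begin{theorem}[\cite{ALLM}]\label{t:coll}
If $c<\gamma_d$, then in $Y_d(n,\frac{c}{n})$
$$\lim_{n\to\infty}\Pr[\,Y \text{ is $d$-collapsible}\mid \cf_{n,d}\,]=1.$$
\end{theorem}

\noindent
The constant $\gamma_d$ is best possible \cite{AL16,LPsurvey}. Our purpose is
to give a short proof of Theorem \ref{t:coll}. We obtain it in the slightly
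stronger form stated by Linial and Peled.

\begin{theorem}[\cite{LPsurvey}]\label{t:main}
If $c<\gamma_d$, then a.a.s.\ the $d$-simplices of $R_\infty(Y)$ form a
possibly empty union of vertex-disjoint copies of $\bd$.
\end{theorem}

The proof in \cite{ALLM} has three steps. A coupling of bounded neighborhoods
with a Poisson tree shows that a given $(d-1)$-face is unlikely to lie in a
surviving $d$-simplex. The Kruskal--Katona theorem and a large deviation
estimate then show that $o(n^d)$ simplices survive. The last and hardest step
excludes all minimal cores other than $\bd$ with up to $\delta n^d$ simplices,
by an enumeration based on a hierarchy of heavy and light faces. The
streamlined proof in \cite{LPsurvey}, which is the simplest one we know of,
replaces the second step by an expectation. It keeps the coupling, and it
relies on \cite{ALLM} for the enumeration.

The argument below uses none of these steps. We first show that a.a.s.\ $Y$
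contains no fully branching tree of depth $k=\lceil 2\log\log n\rceil$, and
that no set of $O(k)$ simplices of $Y$ has more simplices than vertices. We
then try to grow such a tree inside $R_\infty(Y)$. Each attempt must run into
an old vertex, and this raises the number of simplices minus the number of
vertices by one, at the price of at most $2k$ simplices. After at most $d$
attempts we are left with a set that has no free face, and a degree count finds
$\bd$ in it. The only outside tools are the classical inequalities of Harris
and of van den Berg and Kesten.

\medskip\noindent
{\bf Remark:} Several ingredients have earlier sources. The recursion that
produces $\gamma_d$ is that of \cite{ALLM}, and Claim \ref{c:core} is a simple
case of the degree count in \cite{ALLM,LPsurvey}. Witness trees with a bounded
number of collisions are a standard device in load balancing (see \cite{MRS}).
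The closest argument to ours is the analysis of parallel peeling in random
hypergraphs by Jiang, Mitzenmacher and Thaler \cite{JMT}, who use doubly
exponential decay at depth $O(\log\log n)$ and deal separately with one
repeated vertex. Gao \cite{Gao} uses the sparsity of small subgraphs for the
same problem. Those results do not apply to $Y$, where up to $d$ repetitions
occur and can close up into $\bd$. Growing a complex one simplex at a time
against a first moment budget is also familiar; see \cite{Kogan} for a recent
use away from $p=\Theta(\frac1n)$. What we add is the observation that these
ideas, combined through Claims \ref{c:tree} and \ref{c:grow}, make the
enumeration unnecessary.

\medskip
Section \ref{s:hom} contains a proof of Theorem \ref{t:hom}, included so that
both results of \cite{ALLM} are covered; nothing later depends on it. Deep
trees are treated in Section \ref{s:tree} and small subcomplexes in Section
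\ref{s:small}. Theorems \ref{t:main} and \ref{t:coll} are proved in Section
\ref{s:coll}, and Section \ref{s:rem} has a by-product and two questions.

From now on a \emph{simplex} is a $(d+1)$-subset of $[n]$, a \emph{ridge} is a
$d$-subset, and we identify $Y$ and $R_i(Y)$ with their sets of simplices. A
ridge is \emph{free in} a set $S$ of simplices if it lies in exactly one member
of $S$. A \emph{core} is a nonempty set of simplices with no free ridge. Thus
$R_\infty(Y)$ is empty or a core.

\section{The Homology Bound}\label{s:hom}

We use the bounded differences inequality.

\begin{theorem}[McDiarmid \cite{McD}]\label{t:mcd}
Let $F$ be a function of $m$ independent $0,1$ variables that changes by at
most $T$ when one variable is changed. Then
$\Pr[F\leq \E F-\lambda]\leq\exp(-2\lambda^2/(T^2m))$ for every $\lambda>0$.
\end{theorem}

\noindent
{\bf Proof of Theorem \ref{t:hom}:}
Let $X$ count the simplices of $Y$ with no free ridge, and let $Z$ count the
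ridges that lie in at least two simplices of $Y$. The boundary operator maps
the span of these $X$ simplices into the span of these $Z$ ridges, so
$\dim H_d(Y;\FF)\geq X-Z$. No other simplex contains two ridges of a given
simplex, and hence
\begin{align*}
\E X&=\binom{n}{d+1}\,p\,\bigl(1-(1-p)^{n-d-1}\bigr)^{d+1},\\
\E Z&=\binom{n}{d}\bigl(1-(1-p)^{n-d}-(n-d)p(1-p)^{n-d-1}\bigr).
\end{align*}
Therefore
$$\E[X-Z]=\frac{n^d}{(d+1)!}\bigl(g_d(c)-(d+1)+o(1)\bigr).$$
Here $g_d(c)>d+1$, because $c>c_d$ and $g_d(x)\to\infty$ as $x\to\infty$.
Adding one simplex to $Y$ increases each of $X$ and $Z$ by an amount between
$0$ and $d+2$. Theorem \ref{t:mcd} with $T=d+2$ and $m=\binom{n}{d+1}$ now
gives $\Pr[X-Z\leq 0]\leq\exp(-\Omega(n^{d-1}))$. \qed

\medskip\noindent
{\bf Remark:} The variable $X-Z$ equals the one that is reached in \cite{ALLM}
by counting cocycles. The same count after many rounds of collapsing underlies
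\cite{AL15}.

\section{The Probability of a Deep Tree}\label{s:tree}

We define a \emph{$j$-witness at a ridge $\tau$} by induction on $j$. The only
$0$-witness is the empty set. A $(j+1)$-witness at $\tau$ is a set of simplices
of the form
$$\{\sigma\}\cup T_1\cup\dots\cup T_d ,$$
where $\sigma\supset\tau$ is a simplex, $T_1,\dots,T_d$ are $j$-witnesses at
the $d$ other ridges of $\sigma$, and no simplex belongs to two of the $d+1$
parts. This disjointness lets us apply two standard correlation inequalities
in place of independence.

\begin{theorem}[Harris \cite{Harris}; van den Berg and Kesten \cite{BK}]
\label{t:corr}
Let $Y$ be a random subset of a finite set, whose elements are chosen
independently. Let $\cA_1,\dots,\cA_r$ be families of subsets, and let $a_i$ be
the probability that $Y$ contains a member of $\cA_i$.
\begin{itemize}
\item[(i)] The probability that $Y$ contains no member of
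$\cA_1\cup\dots\cup\cA_r$ is at least $\prod_i(1-a_i)$.
\item[(ii)] The probability that $Y$ contains pairwise disjoint sets
$T_1\in\cA_1,\dots,T_r\in\cA_r$ is at most $\prod_i a_i$.
\end{itemize}
\end{theorem}

For the rest of the paper let $k=\lceil 2\log\log n\rceil$.

\begin{claim}\label{c:tree}
If $c<\gamma_d$, then a.a.s.\ $Y$ contains no $k$-witness at any ridge.
\end{claim}

\noindent
{\bf Proof:}
Fix $\gamma$ with $c<\gamma<\gamma_d$, and let $n$ be so large that
$p<1$ and $\frac{c}{1-p}\leq\gamma$. Let $q_j$ be the probability that $Y$
contains a $j$-witness at $\tau$. By symmetry it does not depend on $\tau$. For
each of the $n-d$ simplices $\sigma\supset\tau$, Theorem \ref{t:corr}(ii) shows
that $Y$ contains a $(j+1)$-witness at $\tau$ that starts with $\sigma$ with
probability at most $pq_j^d$. By Theorem \ref{t:corr}(i) and the inequality
$1-t\geq\exp(-\frac{t}{1-t})$ for $0\leq t<1$,
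$$q_{j+1}\leq 1-(1-pq_j^d)^{n-d}\leq 1-\exp(-\gamma q_j^d).$$
The right hand side is increasing in $q_j$. Hence $q_j\leq b_j$ for all $j$,
where
$$b_0=1,\qquad b_{j+1}=1-\exp(-\gamma b_j^d).$$
The sequence $b_j$ does not depend on $n$. It decreases to a limit $b\geq 0$,
and $x=1-b$ solves the equation in (\ref{e:gamma}). Since $\gamma<\gamma_d$ we
must have $b=0$, so we can fix $j_0$ with $\gamma b_{j_0}\leq e^{-1}$. Moreover
$\gamma b_{j+1}\leq\gamma^2b_j^d\leq(\gamma b_j)^2$, and thus for large $n$
$$\gamma q_k\leq\gamma b_k\leq\exp(-2^{k-j_0}).$$
As $2^k\geq(\log n)^{\log 4}$ and $\log 4>1$, it follows that $q_k=o(n^{-d})$.
A union bound over the $\binom{n}{d}$ ridges completes the proof. \qed

\section{The Excess of Small Subcomplexes}\label{s:small}

For a set $S$ of simplices let $V(S)$ be its vertex set, and define its
\emph{excess} by
$$\ex(S)=|S|-|V(S)|.$$
A single simplex has excess $-d$, and $\bd$ has excess $0$. Let
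$L=2(d+1)k+1$.

\begin{claim}\label{c:sparse}
A.a.s.\ every $S\subseteq Y$ with $|S|\leq L$ satisfies $\ex(S)\leq 0$.
\end{claim}

\noindent
{\bf Proof:}
A set of $m$ simplices with positive excess lies within some set of $m-1$
vertices. The expected number of such subsets of $Y$ with $m\leq L$ is
therefore at most
$$\sum_{m=1}^{L}n^{m-1}(m^{d+1})^m\Bigl(\frac{c}{n}\Bigr)^m
=\frac1n\sum_{m=1}^{L}(cm^{d+1})^m\leq\frac{e^{O(L\log L)}}{n}.$$
This is $o(1)$, since $L=O(\log\log n)$. \qed

\begin{claim}\label{c:core}
A core $S$ with $\ex(S)\leq 0$ is a union of copies of $\bd$.
\end{claim}

\noindent
{\bf Proof:}
Let $\sigma\in S$. No ridge of $\sigma$ is free, so for each $u\in\sigma$ there
is a vertex $w_u\notin\sigma$ with
$$\sigma_u=(\sigma\setminus\{u\})\cup\{w_u\}\in S.$$
A vertex $v\in\sigma$ lies in $\sigma$ and in the $d$ distinct simplices
$\sigma_u$ with $u\neq v$. Thus every vertex of $V(S)$ lies in at least $d+1$
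members of $S$. The average of this number is $(d+1)|S|/|V(S)|\leq d+1$, so it
equals $d+1$ for every vertex. In particular, the simplices just listed are the
only members of $S$ that contain $v$. Since $\sigma$ and $v$ were arbitrary,
any two members of $S$ with a common vertex have a common ridge.

For $u\neq u'$ the simplices $\sigma_u$ and $\sigma_{u'}$ share the $d-1\geq 1$
vertices of $\sigma\setminus\{u,u'\}$. They must then share one more vertex,
which forces $w_u=w_{u'}$. So all the $w_u$ equal one vertex $w$, and $\sigma$
together with the $\sigma_u$ is the boundary of $\sigma\cup\{w\}$. \qed

\section{The Collapsible Range}\label{s:coll}

The following deterministic fact links the last two sections.

\begin{claim}\label{c:grow}
Let $K$ be a core that contains no $k$-witness, and let $S\subseteq K$ have a
free ridge. Then there is a set $S'$ with $S\subseteq S'\subseteq K$ such that
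$$|S'|\leq|S|+2k\qquad\text{and}\qquad \ex(S')=\ex(S)+1.$$
\end{claim}

\noindent
{\bf Proof:}
We enlarge $S$ inside $K$ one simplex at a time, and denote the current set by
$U$. We also keep a list of ridges, each of which is free in $U$ and has a
\emph{level}. Initially $U=S$, and the list consists of one free ridge $\tau$
of $S$, of level $0$.

As long as the list has a ridge $\eta$ of level $j<k$, take $\eta$ off the
list. It is free in $U$ but not in $K$, so we can choose a simplex
$\sigma=\eta\cup\{v\}\in K\setminus U$. If $v\in V(U)$, we have a
\emph{collision} and we stop. Otherwise we add $\sigma$ to $U$, call $v$ its
\emph{apex}, and put the $d$ ridges of $\sigma$ that contain $v$ on the list
with level $j+1$. These ridges are free in the new $U$, because $v$ is new. The
other ridges on the list remain free, because $\eta$ is the only ridge of
$\sigma$ that avoids $v$.

The \emph{parent} of a simplex chosen at $\eta\neq\tau$ is the simplex that put
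$\eta$ on the list. A simplex chosen at a ridge of level $j$ has $j\leq k-1$
ancestors.

If there were no collision, then a simplex would be added at every listed ridge
of level less than $k$. The added simplices are distinct, so they would form a
$k$-witness at $\tau$. Hence there is a collision, say at
$\sigma^*=\eta\cup\{v\}$. Let $P$ consist of the ancestors of $\sigma^*$ and,
if $v\notin V(S)$, also of the simplex with apex $v$ and its ancestors. Then
$|P|\leq 2k-1$, and $P$ is closed under taking parents. If the members of $P$
are added to $S$ in the order in which they were chosen, each brings exactly
one new vertex, namely its apex. Thus $\ex(S\cup P)=\ex(S)$. The simplex
$\sigma^*$ is not in $S\cup P$, but all its vertices are in $V(S\cup P)$. So
$S'=S\cup P\cup\{\sigma^*\}$ is as required. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{t:main}:}
Assume that the conclusions of Claims \ref{c:tree} and \ref{c:sparse} hold and
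that $K=R_\infty(Y)$ is nonempty. Then $K$ is a core with no $k$-witness. Take
any $\sigma\in K$ and let $S_0=\{\sigma\}$. As long as $S_i$ has a free ridge,
let $S_{i+1}$ be the set obtained from it by Claim \ref{c:grow}. Then
$$|S_i|\leq 2ki+1\qquad\text{and}\qquad\ex(S_i)=i-d.$$
A set $S_{d+1}$ would have at most $L$ simplices and excess $1$, contrary to
Claim \ref{c:sparse}. So some $S_i$ with $i\leq d$ is a core, and
$\ex(S_i)\leq0$. By Claim \ref{c:core}, $\sigma$ lies in a copy of $\bd$ inside
$K$. Thus $K$ is a union of such copies.

Finally, suppose that two distinct copies share $t\geq 1$ vertices. They have
no common simplex if $t\leq d$, and exactly one if $t=d+1$. Their union
therefore has excess $\min\{t,d\}>0$. It has at most $2d+4\leq L$ simplices,
which again contradicts Claim \ref{c:sparse}. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{t:coll}:}
By Theorem \ref{t:main}, the probability that $\cf_{n,d}$ holds and $Y$ is not
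$d$-collapsible is $o(1)$. By Theorem \ref{t:corr}(i),
$$\Pr[\cf_{n,d}]\geq(1-p^{d+2})^{\binom{n}{d+2}}
=\exp\Bigl(-\frac{c^{d+2}}{(d+2)!}\Bigr)+o(1),$$
which is bounded away from $0$. Dividing the first probability by the second
gives the result. \qed

\section{Concluding Remarks}\label{s:rem}

The same proof bounds the number of rounds of collapsing.

\begin{theorem}\label{t:rounds}
If $c<\gamma_d$, then a.a.s.\ $R_{(d+1)k}(Y)=R_\infty(Y)$. Thus the collapsing
ends within $O(\log\log n)$ rounds.
\end{theorem}

\noindent
{\bf Proof:}
Assume again the conclusions of Claims \ref{c:tree} and \ref{c:sparse}. Every
ridge of a simplex of $R_{i+1}(Y)$ lies in at least two simplices of $R_i(Y)$.
So if $S\subseteq R_{s+k}(Y)$ has a free ridge, we can run the proof of Claim
\ref{c:grow} in $Y$, choosing the simplex at a ridge of level $j$ from
$R_{s+k-j-1}(Y)$. This gives $S'\subseteq R_s(Y)$. Starting from any
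$\sigma\in R_{(d+1)k}(Y)$, the proof of Theorem \ref{t:main} now goes through
with $S_i\subseteq R_{(d+1-i)k}(Y)$. It shows that $\sigma$ lies in a copy of
$\bd$ in $Y$, and no simplex of such a copy is ever deleted. \qed

\medskip
Two questions are suggested by the argument.
\begin{itemize}
\item
Is the number of rounds for $c<\gamma_d$ a.a.s.\ $\log_d\log n+O(1)$? The
analogous statement for random hypergraphs is proved in \cite{JMT}.
\item
The enumeration in \cite{ALLM} excludes small minimal cores other than $\bd$
for every fixed $c$, and it is used above $\gamma_d$ in \cite{LP}. We have
bypassed this auxiliary result and have not reproved it for $c\geq\gamma_d$.
Does it have a comparably short proof in that range?
\end{itemize}

\end{document}
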